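# An elementary construction of the nonlinear Markov process of the 2D Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rehmeier and Romito constructed nonlinear Markov processes whose marginals solve the 2D vorticity Euler equation, for probability densities in $L^p$ with $p\ge2$ and in Yudovich spaces. We give a short proof of their theorem from textbook facts. The main observation is that the difference quotients of the Biot–Savart kernel are bounded by a logarithm times an approximate identity. This shows directly that typical trajectories never meet. The construction works for all probability densities at once.

## 1. Introduction

### Setting

Consider the equation

$$\partial_t\omega+\operatorname{div}(v\omega)=0,\qquad v_t=K*\omega_t,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}$$

on $\mathbb R^2$. A *weak solution* is one with $v\omega\in L^1_{\rm loc}([0,\infty)\times\mathbb R^2)$ and

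$$\int_0^\infty\!\!\int(\partial_t\varphi+v\cdot\nabla\varphi)\,d\omega_t\,dt+\int\varphi(0,\cdot)\,d\omega_0=0\qquad\text{for all }\varphi\in C_c^\infty([0,\infty)\times\mathbb R^2).\tag{1}$$

Let $\mathcal D$ be the set of probability densities on $\mathbb R^2$, identified with measures. Weak convergence of measures is tested against bounded continuous functions. Let $\Omega=C([0,\infty),\mathbb R^2)$, with evaluations $e_t(\gamma)=\gamma_t$ and natural filtration $\mathcal F_t$. The *marginals* of a measure $\eta$ on $\Omega$ are the push-forwards $(e_t)_\#\eta$.

A *curve* is a weakly continuous map $\omega:[0,\infty)\to\mathcal D$. We write $\omega(t,x)$ for a jointly Borel version of its density. A *trajectory of $\omega$* is a locally absolutely continuous path with $\dot\gamma_t=v_t(\gamma_t)$ for a.e. $t$.

Since $K\in L^1+L^\infty$, the integral defining $v_t(x)$ converges absolutely for a.e. $x$. We put $v=0$ on the exceptional set. Under a measure with absolutely continuous marginals, almost every path spends zero time in that set, so we may disregard it.

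Let $\mathcal D_0\subset\mathcal D$. Following [RRö], a *nonlinear Markov process* on $\mathcal D_0$ is a family $\{P_\zeta\}_{\zeta\in\mathcal D_0}$ of probability measures on $\Omega$, with marginals $\omega^\zeta_t\in\mathcal D_0$ and $\omega_0^\zeta=\zeta$, such that

$$P_\zeta(e_{s+t}\in A\mid\mathcal F_s)=p_{\omega^\zeta_s,\,e_s}(e_t\in A)\qquad P_\zeta\text{-a.s.}\tag{2}$$

for all $s,t\ge0$ and Borel sets $A$. Here $p_{\mu,y}$ is the conditional law $P_\mu(\,\cdot\mid e_0=y)$.

Finally, put $\|f\|_{L^q_{\rm uloc}}=\sup_y\|f\|_{L^q(B_1(y))}$. For a nondecreasing function $\Theta>0$, the Yudovich spaces $Y^\Theta$ and $Y^\Theta_{\rm uloc}$ have the norms $\sup_{1\le q<\infty}\|f\|_{L^q}/\Theta(q)$ and $\sup_{1\le q<\infty}\|f\|_{L^q_{\rm uloc}}/\Theta(q)$.

### Previous results

Let $E$ be one of $L^p$ ($2\le p\le\infty$), $Y^\Theta$ or $Y^\Theta_{\rm uloc}$, with Osgood and concavity conditions in the last two cases. Rehmeier and Romito [RR, Theorem 2; in detail, Theorem 4.4 and Proposition 4.12] construct a nonlinear Markov process on $\mathcal D\cap E$ with three properties:

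- Its marginals are weak solutions, bounded in $E$. In the Yudovich cases the bound is local in time.
- They have the *flow property* $\omega^\zeta_{s+t}=\omega_t^{\omega^\zeta_s}$.
- $P_\zeta$ is the unique law with these marginals that is concentrated on trajectories of $\omega^\zeta$.

Theirs is the only proof I know. It combines classical existence theory, a compactness lemma, and the following results:

- Calderón–Zygmund estimates;
- the renormalization and uniqueness theorems of DiPerna and Lions [DL];
- the measurable semiflow selection theorem [CK];
- the superposition principle;
- the extreme-point criterion for nonlinear Markov processes [RRö];
- for Yudovich spaces, the well-posedness theorem of [CS].

The case $p<2$ is left open in [RR, Remark 4.7].

One could replace some of these inputs by the theory of regular Lagrangian flows [DL, A, CD]. For $L^1$ vorticity that theory is due to Bouchut and Crippa [BC], and existence and stability of Lagrangian solutions are due to Bohun, Bouchut and Crippa [BBC]. This route still requires singular integrals, together with commutator or maximal function estimates.

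### The result

**Theorem 1.** *There is a nonlinear Markov process $\{P_\zeta\}_{\zeta\in\mathcal D}$ on all of $\mathcal D$ with the following properties.*

**(a)** *Its marginals have the flow property, and $P_\zeta$ is concentrated on trajectories of $\omega^\zeta$.*

**(b)** *For all $t\ge0$ and $1\le p\le\infty$ we have $\|\omega^\zeta_t\|_{L^p}=\|\zeta\|_{L^p}$. If $\zeta\in L^{12}_{\rm uloc}$, then for every $T$ there is $N=N(T,\zeta)$ such that*

$$\|\omega_t^\zeta\|_{L^q_{\rm uloc}}\le N\|\zeta\|_{L^q_{\rm uloc}}\qquad(t\le T,\ 1\le q<\infty).$$

**(c)** *If $\zeta\in L^2$ or $\zeta\in L^{12}_{\rm uloc}$, then $\omega^\zeta$ is a weak solution. Moreover, $P_\zeta$ is then the only measure with marginals $\omega^\zeta_t$ that is concentrated on trajectories of $\omega^\zeta$.*

This contains the theorem of [RR]. By (b), each set $\mathcal D\cap E$ is invariant, with the required bounds, so the process restricts to it. Part (c) applies to all its elements. Whenever weak solutions in the class are unique, as in [Y, CS], $\omega^\zeta$ is necessarily that solution.

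**What is new.** The main contribution is the proof, which uses none of the results listed above. It needs only basic measure theory, approximate identities, and the theorems of Picard, Liouville, Weierstrass and Prokhorov. The statement is also stronger: one process serves all spaces, $\Theta$ is arbitrary, and existence extends to $p<2$.

**Borrowed ideas.** The logarithmic distance between trajectories is that of Crippa and De Lellis [CD]; see [CC] for pathwise uniqueness arguments. The kernel estimate is a variant of the one behind Yudovich's log-Lipschitz bound [Y]. Path measures with Lebesgue marginals are Brenier's generalized flows [Br], and turning them into maps by a uniqueness argument follows Ambrosio [A]. The selection by successive maximization is Krylov's [K], in the deterministic form of [CK]. For general non-branching results see [ABRV]. I have not seen the approximate-identity argument of Section 2 elsewhere.

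Sections 2–5 prove Theorem 1. The other result of [RR], their Theorem 1, is an instance of the superposition principle. We do not need it, but the appendix proves it for completeness.

We use Prokhorov's theorem in the following form, which is immediate from the modulus-of-continuity criterion [Bi, Theorem 7.3].

**(T)** *Let $Q^n$ be measures on $\Omega$ with bounded masses and tight initial marginals. Suppose that for all $T,a>0$ there is $L$ with this property: for all large $n$, every path outside a set of $Q^n$-measure at most $a$ lies within distance $a$ of an $L$-Lipschitz path on $[0,T]$. Then a subsequence of $Q^n$ converges weakly.*

## 2. Trajectories do not meet

**Lemma 2.** *Let $\omega$ be a curve, and let $\eta$ be a measure concentrated on its trajectories. Assume one of the following:*

*(i) every marginal of $\eta$ is Lebesgue measure;*

*(ii) the marginals of $\eta$ are $\omega_t$, and $\omega\in L^2_{\rm loc}([0,\infty)\times\mathbb R^2)$.*

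*Then for every $s\ge0$ there is a Borel map $\Phi^s:\mathbb R^2\to\Omega$ such that $\gamma=\Phi^s(\gamma_s)$ for $\eta$-a.e. $\gamma$. In each of the two cases, $\eta$ is determined by $\omega$.*

*Proof.* **The kernel.** Expanding the square gives the identity

$$|K(a)-K(b)|=\frac{|a-b|}{2\pi|a||b|}.$$

If $0<|a|\le|b|$, then $|a-b|\le2|b|$. Since $r\mapsto r/(r+\delta)$ is increasing, for $\delta>0$ we get

$$\frac{|K(a)-K(b)|}{|a-b|+\delta}\le\frac1{\pi|a|(2|b|+\delta)}\le k_\delta(a),\qquad k_\delta(z):=\frac1{\pi|z|(|z|+\delta)}.$$

By symmetry, the left side is at most $k_\delta(a)+k_\delta(b)$ for all nonzero $a,b$.

Put $\ell_\delta=\log(1+1/\delta)$. Then $\int_{B_1}k_\delta=2\ell_\delta$, and $k_\delta\le\frac12$ outside $B_1$. The probability densities

$$\phi_\delta=\frac{\mathbf 1_{B_1}k_\delta}{2\ell_\delta}$$

form an approximate identity as $\delta\to0$, because for $r<1$ their mass outside $B_r$ is at most $\log(1/r)/\ell_\delta$.

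Let $g_\delta(t,\cdot)=\phi_\delta*\omega_t$. Take $a=x-z$ and $b=y-z$, and integrate against $\omega_t(z)\,dz$. Off the exceptional set this gives

$$\frac{|v_t(x)-v_t(y)|}{|x-y|+\delta}\le2\ell_\delta\big(g_\delta(t,x)+g_\delta(t,y)\big)+1.\tag{3}$$

**Good paths.** Let $\rho(t,\cdot)$ be the density of the marginal of $\eta$ at time $t$, so that $\rho=1$ or $\rho=\omega$. We have $g_\delta\to\omega$ in $L^1_{\rm loc}([0,\infty)\times\mathbb R^2)$, and in $L^2_{\rm loc}$ in case (ii). In both cases we can therefore choose $\delta_j\downarrow0$ such that

$$\int_0^j\!\!\int_{B_j}\omega\rho\,dx\,dt<\infty,\qquad\int_0^j\!\!\int_{B_j}|g_{\delta_j}-\omega|\,\rho\,dx\,dt\le2^{-j}.$$

Rewrite these as integrals along paths by Fubini's theorem, and sum the second over $j$. Since paths are bounded on bounded intervals, $\eta$-a.e. $\gamma$ satisfies

$$\omega(\cdot,\gamma_\cdot)\in L^1(0,T),\qquad g_{\delta_j}(\cdot,\gamma_\cdot)\to\omega(\cdot,\gamma_\cdot)\ \text{ in }L^1(0,T),\qquad\text{for all }T.\tag{4}$$

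Call a trajectory *good* if it satisfies (4) and spends zero time in the exceptional set.

**Good paths that meet are equal.** Let $\gamma,\gamma'$ be good, with $\gamma_s=\gamma'_s$ and $\gamma_u\ne\gamma'_u$. Let $I$ be the interval between $s$ and $u$. Integrating the derivative of $\log(|\gamma_t-\gamma_t'|+\delta)$ over $I$ and using (3), we obtain

$$\log\Big(1+\frac{|\gamma_u-\gamma'_u|}{\delta}\Big)\le2\ell_\delta\int_I\big(g_\delta(t,\gamma_t)+g_\delta(t,\gamma'_t)\big)\,dt+|I|.$$

Divide by $\ell_\delta$ and let $\delta=\delta_j\to0$. By (4),

$$1\le2\int_I\big(\omega(t,\gamma_t)+\omega(t,\gamma_t')\big)\,dt.$$

This is impossible when $u$ is close to $s$. Hence the closed set $\{t:\gamma_t=\gamma'_t\}$ is also open, so it is empty or all of $[0,\infty)$.

**Conclusion.** By $\sigma$-finiteness and inner regularity, $\eta$ is concentrated on a countable union of compact sets of good paths. The map $e_s$ is injective on this union. Its inverse $\Phi^s$ is continuous on the image of each compact set, and is therefore Borel. At all remaining points $y$, let $\Phi^s(y)$ be the constant path $y$.

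If $\eta'$ satisfies the same hypothesis as $\eta$, apply what we have proved to $(\eta+\eta')/2$. Both measures are then the image of their common initial marginal under a single map $\Phi^0$. ∎

## 3. Measure-preserving flows

For $\varepsilon\ge0$ let

$$K_\varepsilon(x)=\frac{x^\perp}{2\pi(|x|^2+\varepsilon^2)}.$$

For $\varepsilon>0$ this field is smooth, Lipschitz and divergence-free, and $|K_\varepsilon|\le1/\varepsilon$. Polar coordinates give

$$\|K_\varepsilon-K_{\varepsilon'}\|_{L^1}=\tfrac\pi2(\varepsilon-\varepsilon')\le2\varepsilon\qquad(0\le\varepsilon'\le\varepsilon).\tag{5}$$

An *$\varepsilon$-flow from $\zeta\in\mathcal D$* is a Borel map $X:\mathbb R^2\to\Omega$ such that $(X_t)_\#dx=dx$ for every $t$ and, for a.e. $x$,

$$X_t(x)=x+\int_0^t(K_\varepsilon*\omega_s)(X_s(x))\,ds\quad\text{for all }t,\qquad\text{where }\omega_t:=(X_t)_\#\zeta.$$

This $\omega$ is a curve. Let $\mathcal C(\zeta)$ be the set of curves of $0$-flows from $\zeta$.

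**Lemma 3.** *The set $\mathcal C(\zeta)$ is nonempty. Every sequence in it has a subsequence that converges, weakly at every time, to an element of $\mathcal C(\zeta)$.*

*Proof.* For $\varepsilon>0$, the equation

$$\dot X_t(x)=\int K_\varepsilon\big(X_t(x)-X_t(y)\big)\zeta(y)\,dy,\qquad X_0=\mathrm{id},$$

is a globally Lipschitz ODE in $\mathrm{id}+C_b(\mathbb R^2,\mathbb R^2)$. Picard's theorem solves it. The solution is the flow of the divergence-free field $K_\varepsilon*\omega_t$, so it is an $\varepsilon$-flow by Liouville's theorem.

Both assertions thus follow from one claim: *if $X^n$ are $\varepsilon_n$-flows from $\zeta$, with $\varepsilon_n\in[0,1]$ and $\varepsilon_n\to0$, then a subsequence of their curves $\omega^n$ converges to an element of $\mathcal C(\zeta)$.*

For a given $T$, define the defect

$$D_\varepsilon(\gamma,\omega)=\sup_{t\le T}\Big|\gamma_t-\gamma_0-\int_0^t(K_\varepsilon*\omega_s)(\gamma_s)\,ds\Big|.$$

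By (5) and preservation of measure,

$$\int D_\varepsilon(X^n(x),\omega^n)\,dx\le2T\varepsilon\qquad\text{whenever }\varepsilon_n\le\varepsilon.\tag{6}$$

In particular, taking $\varepsilon=1$ and $T=t$,

$$\int\big(|X^n_t(x)-x|-t\big)^+dx\le2t.\tag{7}$$

**A limit exists.** Let $G(x)=e^{-\pi|x|^2}$ and $Q^n=X^n_\#(G\,dx)$. On $[0,T]$, every path lies within $D_\varepsilon$ of a $(1/\varepsilon)$-Lipschitz path. So (6) and Markov's inequality verify (T), and $Q^n\to Q$ along a subsequence.

Put $\eta=G(\gamma_0)^{-1}Q$. Its initial marginal is Lebesgue measure, and

$$\int f(x)F(X^n(x))\,dx\to\int f(\gamma_0)F(\gamma)\,d\eta\qquad\big(f\in L^1(\mathbb R^2),\ F\in C_b(\Omega)\big).\tag{8}$$

For $f\in C_c$ this follows from $Q^n\to Q$. The general case follows by density, since both sides are bounded by $\|f\|_1\|F\|_\infty$.

**Its marginals are Lebesgue measure.** Let $0\le\psi\in C_c(\mathbb R^2)$. Choose $f_R\in C_c$ with $0\le f_R\uparrow1$ and $f_R=1$ within distance $t+R$ of the support of $\psi$. By (7),

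$$0\le\int\psi\,dx-\int f_R\,\psi(X^n_t)\,dx=\int(1-f_R)\,\psi(X^n_t)\,dx\le\frac{2t\|\psi\|_\infty}{R}.$$

Letting $n\to\infty$ and then $R\to\infty$ gives $\int\psi(\gamma_t)\,d\eta=\int\psi\,dx$.

Consequently $\omega_t:=(e_t)_\#(\zeta(\gamma_0)\eta)$ is a curve. By (8) with $f=\zeta$, we have $\omega^n_t\to\omega_t$ weakly for every $t$.

**It is concentrated on trajectories.** Fix $\varepsilon>0$. Weak convergence of probability measures is uniform over uniformly bounded, uniformly Lipschitz test functions. Hence $K_\varepsilon*\omega^n_t\to K_\varepsilon*\omega_t$ uniformly on $\mathbb R^2$ for each $t$. By dominated convergence in time, $D_\varepsilon(\cdot,\omega^n)$ converges uniformly on $\Omega$ to the continuous nonnegative function $D_\varepsilon(\cdot,\omega)$. So (6) gives

$$\int D_\varepsilon(\gamma,\omega)\,dQ\le2T\varepsilon.$$

Since $Q\le\eta$ and $\eta$ has Lebesgue marginals, (5) also gives

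$$\int\!\!\int_0^T\big(|K-K_\varepsilon|*\omega_t\big)(\gamma_t)\,dt\,dQ\le2T\varepsilon.$$

Thus $D_0(\gamma,\omega)$ is defined $Q$-a.e., and its integral is at most $4T\varepsilon$. As $\varepsilon$ and $T$ are arbitrary, $Q$ and $\eta$ are concentrated on trajectories of $\omega$.

By Lemma 2(i), $\eta=\Phi^0_\#dx$. So $\Phi^0$ is a $0$-flow from $\zeta$ with curve $\omega$. ∎

**Lemma 4.** *Let $\omega\in\mathcal C(\zeta)$ and $s\ge0$.*

1. *The flow $X$ of $\omega$ is unique up to null sets, and $\omega_s\circ X_s=\zeta$ a.e.*
2. *The curve $\omega_{s+\cdot}$ belongs to $\mathcal C(\omega_s)$, and its flow $Y$ satisfies $X_{s+t}=Y_t\circ X_s$ a.e.*
3. *If $\beta\in\mathcal C(\omega_s)$, then $\mathcal C(\zeta)$ contains the curve $\omega\oplus_s\beta$, equal to $\omega_t$ for $t\le s$ and to $\beta_{t-s}$ for $t\ge s$.*

*Proof.* By Lemma 2(i), the measure $\eta=X_\#dx$ is determined by $\omega$, and

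$$X(x)=\Phi^s(X_s(x))\quad\text{for a.e. }x.\tag{9}$$

(1) Taking $s=0$ in (9) gives uniqueness. Evaluating (9) at time $0$ gives $\zeta=h\circ X_s$, where $h=\zeta\circ\Phi^s_0$. Since $X_s$ preserves Lebesgue measure, $\omega_s=(X_s)_\#\zeta=h$.

(2) Put $Y_t=\Phi^s_{s+t}$. By (9), $X_{s+t}=Y_t\circ X_s$ and $\Phi^s_\#dx=\eta$. Hence $Y_t$ preserves Lebesgue measure, $(Y_t)_\#\omega_s=\omega_{s+t}$, and a.e. $Y(y)$ is a trajectory of $\omega_{s+\cdot}$ starting at $y$.

(3) If $Z$ is the flow of $\beta$, use $X_t$ for $t\le s$ and $Z_{t-s}\circ X_s$ for $t\ge s$. ∎

## 4. The process and part (a)

Let $(m_k,f_k)_{k\ge1}$ list all pairs consisting of a positive integer and an element of a fixed countable, uniformly dense subset of $C_c(\mathbb R^2)$. For a curve $\omega$ put

$$J_k(\omega)=\int_0^\infty e^{-m_kt}\int f_k\,d\omega_t\,dt,\qquad J=(J_1,J_2,\dots).$$

The map $J$ is injective, by the substitution $u=e^{-t}$ and the Weierstrass approximation theorem.

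By Lemma 3 and dominated convergence, $J(\mathcal C(\zeta))$ is a nonempty compact subset of $\mathbb R^{\mathbb N}$. It therefore has a lexicographically largest element: maximize the coordinates in turn and intersect the resulting nested compact sets. Let $\omega^\zeta$ be the corresponding curve and $X^\zeta$ its flow. Define

$$P_\zeta=X^\zeta_\#\zeta.$$

This law has marginals $\omega_t^\zeta$ and is concentrated on trajectories of $\omega^\zeta$.

**Flow property.** Fix $s$ and put $\mu=\omega^\zeta_s$. By Lemma 4, $\omega^\zeta_{s+\cdot}\in\mathcal C(\mu)$ and $\omega^\zeta\oplus_s\omega^\mu\in\mathcal C(\zeta)$. For every $k$,

$$J_k(\omega^\zeta\oplus_s\omega^\mu)-J_k(\omega^\zeta)=e^{-m_ks}\big(J_k(\omega^\mu)-J_k(\omega^\zeta_{s+\cdot})\big).$$

Suppose this is nonzero for some $k$, and take the first such $k$. The left side is negative by maximality of $\omega^\zeta$, while the right side is positive by maximality of $\omega^\mu$. This contradiction shows that $\omega^\zeta_{s+\cdot}=\omega^\mu$.

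**Markov property.** Lemma 4(1) and (2) now give $X^\zeta_{s+t}=X^\mu_t\circ X^\zeta_s$ a.e. In other words,

$$e_{s+t}=X_t^\mu(e_s)\qquad P_\zeta\text{-a.s.}$$

Also $p_{\mu,y}=\delta_{X^\mu(y)}$ for $\mu$-a.e. $y$, and $\mu$ is the law of $e_s$ under $P_\zeta$. So both sides of (2) equal $\mathbf 1_A(X^\mu_t(e_s))$.

## 5. Parts (b) and (c)

Write $\omega=\omega^\zeta$ and $X=X^\zeta$.

**Proof of (b).** The map $X_t$ preserves Lebesgue measure and $\omega_t\circ X_t=\zeta$. Hence all $L^p$ norms are conserved.

Now let $\zeta\in L^{12}_{\rm uloc}$, $t\le T$ and $y\in\mathbb R^2$. The set $S=X_t^{-1}(B_1(y))$ has measure $\pi$, and

$$\int_{B_1(y)}\omega_t^q\,dx=\int_S\zeta^q\,dx.\tag{10}$$

Put $r(x)=1+|x-y|$. On $S$ we have $r(x)\le2+|X_t(x)-x|$. So (7), applied to $X$, gives $\int_Sr\le\pi(2+T)+2T$. By Hölder's inequality, and because $r^{-3}$ is summable over unit squares,

$$\int_S\zeta^3\le\Big(\int_{\mathbb R^2}\zeta^{12}r^{-3}\Big)^{1/4}\Big(\int_Sr\Big)^{3/4}\le C_T\|\zeta\|^3_{L^{12}_{\rm uloc}}.$$

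Thus $\omega_t$ is bounded in $L^3_{\rm uloc}$ for $t\le T$. It follows that

$$|v_t|\le1+\|K\|_{L^{3/2}(B_1)}\|\omega_t\|_{L^3_{\rm uloc}}\le V\qquad(t\le T)$$

for some $V=V(T,\zeta)$. Hence $S\subset B_{1+VT}(y)$ up to a null set. Cover this ball by $N$ unit balls. Then (10) gives $\|\omega_t\|_{L^q_{\rm uloc}}\le N\|\zeta\|_{L^q_{\rm uloc}}$ for every $q$.

**Proof of (c).** By (b), $\omega\in L^2_{\rm loc}([0,\infty)\times\mathbb R^2)$. Uniqueness is therefore Lemma 2(ii).

By Young's inequality, $|v|\le1+(\mathbf 1_{B_1}|K|)*\omega$ also lies in $L^2_{\rm loc}$, so $v\omega\in L^1_{\rm loc}$. Along every trajectory,

$$\int_0^\infty(\partial_t\varphi+v\cdot\nabla\varphi)(t,\gamma_t)\,dt+\varphi(0,\gamma_0)=0.$$

Integrating against $P_\zeta$ gives (1). This completes the proof of Theorem 1. ∎

**Remark.** The last step needs only $v\omega\in L^1_{\rm loc}$. By the Hardy–Littlewood–Sobolev inequality $\|K*f\|_{L^4}\le C\|f\|_{L^{4/3}}$, the marginals are therefore weak solutions for all $\zeta\in\mathcal D\cap L^p$ with $p\ge4/3$. For general $\zeta\in\mathcal D$ they are solutions in the Lagrangian sense of Section 3. We do not claim the uniqueness in (c) for $p<2$.

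## Appendix. The superposition theorem

This appendix is independent of Theorem 1. It follows Ambrosio's mollification argument (see [AC]), organized around the defect used in Lemma 3. No new idea is claimed here.

**Proposition 5.** *Let $(\mu_t)_{t\ge0}$ be a Borel family of finite nonnegative measures on $\mathbb R^2$, with masses essentially bounded on bounded time intervals. Let $b$ be a Borel field such that*

$$\int_0^T\!\!\int\frac{|b|}{1+|x|}\,d\mu_t\,dt<\infty\qquad\text{for all }T,$$

*and suppose that (1) holds with $(b,\mu)$ in place of $(v,\omega)$. Then there is a finite measure $\eta$, concentrated on absolutely continuous solutions of $\dot\gamma_t=b(t,\gamma_t)$, such that $(e_t)_\#\eta=\mu_t$ for $t=0$ and for a.e. $t>0$.*

With $b=K*\mu$ this is [RR, Theorem 1; in detail, Theorem 3.11]. The marginals of $\eta$ are the weakly continuous version required there.

*Proof.* Put $\mu_t=\mu_0$ and $b=0$ for $t<0$. Then $\mu=\mu_t\,dt$ solves the continuity equation on $\mathbb R\times\mathbb R^2$. Let $\kappa_n$ be a smooth probability density supported in $(0,1/n)\times B_{1/n}$. With $G$ the Gaussian of Lemma 3, put

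$$\rho^n=\kappa_n*\mu+G/n,\qquad b^n=\frac{\kappa_n*(b\mu)}{\rho^n}.$$

These functions are smooth, $\partial_t\rho^n+\operatorname{div}(b^n\rho^n)=0$, and $\rho^n_0\to\mu_0$ weakly.

Fix $T$. For $c\in C_c((0,T)\times\mathbb R^2;\mathbb R^2)$ let

$$\mathcal E(c)=\int_0^T\!\!\int\frac{|b-c|}{1+|x|}\,d\mu_t\,dt.$$

By density, $\inf_c\mathcal E(c)=0$. Write

$$(b^n-c)\rho^n=\kappa_n*((b-c)\mu)+\big[\kappa_n*(c\mu)-c\,(\kappa_n*\mu)\big]-cG/n.$$

The last two terms tend to $0$ in $L^1((0,T)\times\mathbb R^2)$, because $c$ is bounded and uniformly continuous. Hence

$$\limsup_n\int_0^T\!\!\int\frac{|b^n-c|}{1+|x|}\,\rho^n\,dx\,dt\le\mathcal E(c).\tag{11}$$

For $c=0$, the integral in (11) is at most $2\mathcal E(0)$ for every $n$.

Let $X^n$ be the maximal flow of $b^n$ from time $0$, with lifetime $\tau(x)$. By Liouville's formula, $X^n_t$ carries $\rho_0^n$, restricted to the domain of $X^n_t$, to $\rho^n_t$, restricted to its range. Therefore

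$$\int\sup_{t<T\wedge\tau(x)}\log\frac{1+|X^n_t(x)|}{1+|x|}\;\rho^n_0(x)\,dx\le2\mathcal E(0).\tag{12}$$

So almost no trajectory blows up, and the domain has full measure. The same argument backwards from time $t$ shows that the range has full measure. Thus $\eta^n=X^n_\#\rho^n_0$ has marginals $\rho^n_t$.

Put

$$M(\gamma)=1+\sup_{t\le T}|\gamma_t|,\qquad\Delta_c(\gamma)=\sup_{t\le T}\Big|\gamma_t-\gamma_0-\int_0^tc(s,\gamma_s)\,ds\Big|.$$

By (12) and tightness of $\rho^n_0$, we have $\sup_n\eta^n(M>R)\to0$ as $R\to\infty$. By (11),

$$\limsup_n\int\frac{\Delta_c}{M}\,d\eta^n\le\mathcal E(c).$$

Choosing first $R$ large and then $\mathcal E(c)$ small verifies (T), with $L=\|c\|_\infty$.

Let $\eta$ be a subsequential limit. Its initial marginal is $\mu_0$. Testing with functions in $C_c((0,\infty)\times\mathbb R^2)$ shows that its marginals are $\mu_t$ for a.e. $t$. In particular $\int_0^T|b(t,\gamma_t)|\,dt<\infty$ for $\eta$-a.e. $\gamma$, so $\Delta_b$ is defined a.e.

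Since $\Delta_c/M$ is continuous and nonnegative, $\int\Delta_c/M\,d\eta\le\mathcal E(c)$. Replacing $c$ by $b$ costs at most another $\mathcal E(c)$, so

$$\int\frac{\Delta_b}{M}\,d\eta\le2\mathcal E(c).$$

Taking the infimum over $c$ gives $\Delta_b=0$ a.e., for every $T$. ∎
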